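\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\newtheorem*{notation}{Notation}

\numberwithin{equation}{section}

\def\F{\mathbb F}
\def\Z{\mathbb Z}
\def\e{\varepsilon}
\def\bmu{\boldsymbol{\mu}}

\begin{document}

\title{Tensor Products of Cluster Characters \\ by Counting Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

Yan's method of clusters attaches a character of the unitriangular group
$U(n,\F_q)$ to each two-sided orbit in the dual of its Lie algebra. Its main
theorem says that every tensor product of these characters is a sum of such
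characters, so that they span a subring of the representation ring. We prove
this by one averaging computation, with no induction, no classification of
orbits and no division into cases. The multiplicities appear as numbers of
orbits. Yan's character formula and his primary decomposition are two cases of
the same computation in which only one orbit occurs.

\section*{Introduction}

Kirillov's orbit method \cite{Kirillov} describes the representations of a
nilpotent Lie group through linear functionals on its Lie algebra. For the
finite group $G=U(n,\F_q)$, Andr\'e \cite{Andre} and Yan \cite{Yan} found a
coarser description which can be worked out completely. In Yan's version each
functional $\lambda$ has a left orbit $G\lambda$, a right orbit $\lambda G$ and
a {\it cluster} $G\lambda G$, and each cluster has a {\it cluster character},
now usually called a supercharacter.

The subring announced in the abstract of \cite{Yan} comes from Theorem 7.8 of
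that paper: {\it a tensor product of finitely many cluster characters is a
combination of cluster characters with non-negative integer coefficients}. The
character formula shows at once that the coefficients are non-negative
rationals. The difficulty is to see that they are integers.

Our proof rests on one observation. Let $G$ act on tuples
$(\mu_1,\dots,\mu_k)$ of functionals from the left. Then the orbit of a tuple
has exactly as many elements as the sum of {\it right} orbits
$\mu_1G+\dots+\mu_kG$. When a product of characters is written as an average,
these two numbers cancel, and no denominator is left.

Sections \ref{notation} and \ref{tensor} contain the whole proof, starting from
the definitions. They also give the character formula and show that the cluster
characters are an orthogonal basis of the cluster functions. Section
\ref{primary} deduces that the subring is generated by the primary characters.
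The appendix, which the main proof does not use, recovers Yan's relations among
these generators and treats restriction. We do not discuss his application to
the discrete series.

We end with a comparison with earlier proofs. Yan classifies the clusters,
computes their sizes, and factors each character into primary ones. He then
applies four rules for multiplying primary characters, stated in \cite{Yan}
without proof (see \cite{Thiem}), inside an induction on the degree. Diaconis
and Isaacs \cite[Section 6]{DI} prove the theorem for all algebra groups. They
obtain it from a theorem on restriction to algebra subgroups, applied to the
diagonal in $G\times G$, and the restriction theorem is proved by descending
through maximal subalgebras. (This summary is from memory and from Panov's
extension \cite{Panov} of their theorem, where each step of the descent uses
Mackey's formula and a further decomposition of induced characters. We have not
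been able to consult the related treatment of radical rings in \cite{AN}.) The
proof below has the generality of \cite{DI}, needs neither the product rules
nor the descent, and ends in a formula for the decomposition.

Several ingredients are borrowed. The modules and their traces are Yan's. For a
single functional, the duality between a one-sided orbit and the stabilizer on
the other side is \cite[Lemma 4.2]{DI}. Splitting a tensor product of monomial
modules along orbits is the idea behind Mackey's tensor product formula. What
we add is the use of that duality for tuples, and the resulting formula
\eqref{product}.

\section{Notation and the Fourier basis}\label{notation}

Let $J$ be the algebra of strictly upper triangular $n\times n$ matrices over
$\F_q$, let $J^*$ be its dual space, and let $G=1+J$. For $\lambda\in J^*$ and
$a$ in $J$ or $G$, put
\[
(a\lambda)(x)=\lambda(xa),\qquad (\lambda a)(x)=\lambda(ax)\qquad (x\in J).
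\]
This gives commuting linear actions of $G$ on the left and on the right of
$J^*$. The right orbit $\lambda G=\lambda+\lambda J$ is a coset of a subspace,
and
\begin{equation}\label{swap}
(\lambda y)(x)=\lambda(yx)=(x\lambda)(y)\qquad (x,y\in J).
\end{equation}

\begin{definition}
The sets $G\lambda G\subset J^*$ are the {\it coadjoint clusters}. A function
$G\to\mathbb C$ is a {\it cluster function} if it is constant on each set
$1+GxG$ with $x\in J$.
\end{definition}

Fix a non-trivial character $\theta$ of the additive group of $\F_q$, and put
\[
v_\lambda(1+x)=\theta(\lambda(x)).
\]
These are the characters of the additive group $J$, transported to $G$. They
therefore form an orthonormal basis of the functions on $G$, the {\it Fourier
basis}. For a non-empty set $S\subset J^*$ we write
\[
m(S)=\frac1{|S|}\sum_{\eta\in S}v_\eta
\]
for their mean over $S$. If $W$ is a subspace of $J^*$, the linear map
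$\omega\mapsto\omega(x)$ from $W$ to $\F_q$ is either zero or onto. Hence, with
$W^\perp\subset J$ denoting the annihilator of $W$,
\begin{equation}\label{coset}
m(\sigma+W)(1+x)=
\begin{cases}
v_\sigma(1+x), & \text{if $x\in W^\perp$;}\\
0, & \text{otherwise.}
\end{cases}
\end{equation}

\section{Cluster characters and their tensor products}\label{tensor}

Let $u\in G$ act on functions by $(u\cdot f)(g)=f(gu)$. The identity
$gu-1=(u-1)+(g-1)u$ gives $u\cdot v_\mu=v_\mu(u)\,v_{u\mu}$. So the $v_\mu$
with $\mu\in G\lambda$ span a $G$-module, whose trace is
\begin{equation}\label{trace}
\chi(\lambda)(u)=\sum_{\mu\in G\lambda,\ u\mu=\mu}v_\mu(u).
\end{equation}

\begin{definition}
The characters $\chi(\lambda)$ are the {\it cluster characters}. We write
tensor products of characters as products of functions.
\end{definition}

\begin{notation}
For a tuple $\bmu=(\mu_1,\dots,\mu_k)$ in $J^*$ and $g\in G$, put
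\[
g\bmu=(g\mu_1,\dots,g\mu_k),\qquad S(\bmu)=\mu_1G+\dots+\mu_kG\subset J^*.
\]
Since the two actions are linear and commute, $S(\bmu)$ is a union of right
orbits and $S(g\bmu)=gS(\bmu)$.
\end{notation}

\begin{lemma}\label{key}
We have $|S(\bmu)|=|G\bmu|$, and for $u\in G$,
\[
m(S(\bmu))(u)=
\begin{cases}
v_{\mu_1}(u)\cdots v_{\mu_k}(u), & \text{if $u\bmu=\bmu$;}\\
0, & \text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
The set $S(\bmu)$ is the coset of $W=\mu_1J+\dots+\mu_kJ$ through
$\mu_1+\dots+\mu_k$. By \eqref{swap}, $x\in W^\perp$ if and only if $x\mu_s=0$
for all $s$. Thus $1+W^\perp$ is the stabilizer of $\bmu$, and
$|G\bmu|=|J|/|W^\perp|=|W|$. The second statement is now \eqref{coset}.
\end{proof}

We can now prove the main theorem, together with the character formula.

\begin{theorem}\label{main}
For $\lambda\in J^*$,
\begin{equation}\label{formula}
\chi(\lambda)=|\lambda G|\cdot m(G\lambda G).
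\end{equation}
For $\lambda_1,\dots,\lambda_k\in J^*$,
\begin{equation}\label{product}
\chi(\lambda_1)\cdots\chi(\lambda_k)=\sum_{\bmu}\sum_{\nu}\chi(\nu),
\end{equation}
where $\bmu$ runs over representatives of the $G$-orbits in
$P=G\lambda_1\times\dots\times G\lambda_k$, and $\nu$ runs over representatives
of the right orbits in $S(\bmu)$. In particular, every tensor product of
cluster characters is a combination of cluster characters with non-negative
integer coefficients.
\end{theorem}

\begin{proof}
Multiplying the traces \eqref{trace} and using Lemma \ref{key}, we get
\[
\chi(\lambda_1)\cdots\chi(\lambda_k)=\sum_{\bmu'\in P}m(S(\bmu')).
\]
The terms belonging to one orbit $G\bmu$ add up to
\begin{align*}
\frac{|G\bmu|}{|G|}\sum_{g\in G}m(gS(\bmu))
&=\frac1{|G|}\sum_{g\in G}\ \sum_{\eta\in S(\bmu)}v_{g\eta}\\
&=\sum_\nu\frac{|\nu G|}{|G|^2}\sum_{g,h\in G}v_{g\nu h}
\ =\ \sum_\nu|\nu G|\cdot m(G\nu G).
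\end{align*}
The first equality is the cancellation $|G\bmu|=|S(\bmu)|$, the second splits
$S(\bmu)$ into right orbits, and the third holds because $g\nu h$ covers
$G\nu G$ evenly.

For $k=1$ there is just one $\bmu$ and one $\nu$, and both can be taken to be
$\lambda_1$. This proves \eqref{formula}. The last sum in the display is
therefore $\sum_\nu\chi(\nu)$, which proves \eqref{product}.
\end{proof}

Since $(g\lambda h)G=g(\lambda G)$, formula \eqref{formula} shows that
$\chi(\lambda)$ depends only on the cluster $\Psi=G\lambda G$. We also denote it
by $\chi(\Psi)$. Its degree is $|G\lambda|=|\lambda G|$.

\begin{corollary}\label{basis}
The characters $\chi(\Psi)$ are an orthogonal basis of the cluster functions,
and they are a $\Z$-basis of a subring of the representation ring of $G$.
Moreover $\langle\chi(\Psi),\chi(\Psi)\rangle=(\deg\chi(\Psi))^2/|\Psi|$, and
$\chi(\Psi)$ occurs $|\Psi|/\deg\chi(\Psi)$ times in the regular character.
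\end{corollary}

\begin{proof}
We have $v_\lambda(1+hxg)=v_{g\lambda h}(1+x)$. So $\sum c_\lambda v_\lambda$ is
a cluster function exactly when $c_\lambda$ is constant on coadjoint clusters.
The means $m(\Psi)$ are thus an orthogonal basis of the cluster functions, with
$\langle m(\Psi),m(\Psi)\rangle=1/|\Psi|$. By \eqref{coset} with $W=J^*$, the
regular character is $\sum_\lambda v_\lambda=\sum_\Psi|\Psi|\,m(\Psi)$. Now
apply Theorem \ref{main}, noting that $\chi(0)=1$.
\end{proof}

\begin{remark}
The multiplicity of $\chi(\Psi)$ in \eqref{product} is the number of pairs
$(\bmu,\nu)$ with $\nu\in\Psi$. This is a count of orbits, and not a rule in
terms of set partitions. Lewis and Thiem \cite{LT} give a criterion in those
terms for a multiplicity to be non-zero.
\end{remark}

\section{Templates and primary decomposition}\label{primary}

In this section we find generators for the subring.

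\begin{notation}
For $i<j$ let $e_{ij}\in J$ be the matrix unit, and let $\e_{ij}\in J^*$ be the
functional $x\mapsto x_{ij}$. We regard $\lambda\in J^*$ as a triangular array
with entries $\lambda_{ij}=\lambda(e_{ij})$. For $y\in J$,
\begin{equation}\label{entries}
(y\lambda)_{ij}=\sum_{l>j}y_{jl}\,\lambda_{il},\qquad
(\lambda y)_{ij}=\sum_{l<i}y_{li}\,\lambda_{lj}.
\end{equation}
\end{notation}

\begin{definition}
A {\it template} is a functional whose non-zero entries lie in distinct rows
and distinct columns. The {\it primary} characters are
$\chi(i,j,a)=\chi(a\e_{ij})$ with $a\ne0$.
\end{definition}

The next statement is \cite[Theorem 3.2]{Yan}. As in that paper, the proof is
by row and column elimination.

\begin{proposition}\label{template}
Every coadjoint cluster contains exactly one template.
\end{proposition}

\begin{proof}
Order the positions row by row from the top, and from right to left within each
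row. Call one support smaller than another if it omits the first position at
which they differ. Choose $\tau$ in the cluster with the smallest support.

If $\tau$ is not a template, let $(i,j)$ be the first position of its support
that shares a row or column with another one. Then $\tau$ vanishes above
$(i,j)$ and to its right. If the other position is $(i,l)$, then by
\eqref{entries} a suitable $(1+ce_{lj})\tau$ vanishes there and agrees with
$\tau$ at all earlier positions. If it is $(l,j)$, the same holds for a
suitable $\tau(1+ce_{il})$. Either way the support becomes smaller, a
contradiction.

Two templates $\tau,\tau'$ in one cluster satisfy $(1+y)\tau=\tau'(1+z)$ for
some $y,z\in J$, that is, $\tau-\tau'=\tau'z-y\tau$. Suppose they first differ
at $(i,j)$. One of them is non-zero there, so it vanishes above $(i,j)$ and to
its right. Those positions are earlier, so the other template vanishes there
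too. By \eqref{entries}, $\tau'z-y\tau$ is zero at $(i,j)$, a contradiction.
\end{proof}

The primary decomposition \cite[Theorem 6.1]{Yan}, which is Andr\'e's
definition of his basic characters, is a case of \eqref{product} with a single
term.

\begin{theorem}\label{factor}
If $\tau$ is a template, then
$\chi(\tau)=\prod_{\tau_{ij}\ne0}\chi(i,j,\tau_{ij})$. Hence the primary
characters generate the subring of Corollary \ref{basis}.
\end{theorem}

\begin{proof}
Let $\lambda_1,\dots,\lambda_k$ be the non-zero terms $\tau_{ij}\e_{ij}$ of
$\tau$. By \eqref{entries}, $y\e_{ij}$ depends only on column $j$ of $y$. The
columns of the $\lambda_s$ are distinct, so the elements $y\lambda_s$ can be
chosen independently, and $P$ is the single orbit of
$\bmu=(\lambda_1,\dots,\lambda_k)$. Likewise $\e_{ij}y$ depends only on row $i$
of $y$, and the rows are distinct, so $S(\bmu)=\tau G$. Now \eqref{product}
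gives the factorization, and Proposition \ref{template} gives the last
statement.
\end{proof}

\begin{example}
Let $n=3$ and $ab\ne0$. The $G$-orbits in $G(a\e_{13})\times G(b\e_{13})$ are
represented by the $q$ pairs $\bmu=(a\e_{13},\,b\e_{13}+c\e_{12})$, and
\[
S(\bmu)=(a+b)\e_{13}+c\e_{12}+\F_q\,\e_{23}.
\]
If $a+b\ne0$, this is one right orbit, and
$\chi(1,3,a)\chi(1,3,b)=q\,\chi(1,3,a+b)$. If $a+b=0$, it consists of $q$ fixed
points, and the product is the sum of all $q^2$ linear characters.
\end{example}

\section{Appendix}

\subsection{Relations among the primary characters}

For completeness we derive the rules of \cite[Propositions 7.4--7.7]{Yan} and
the presentation of the subring that they give. For $i<j$ put
\[
\rho_{ij}=1+\sum_{i<l<j}\sum_{b\ne0}\chi(i,l,b),\qquad
\gamma_{ij}=1+\sum_{i<l<j}\sum_{b\ne0}\chi(l,j,b).
\]

\begin{proposition}
The following are defining relations for the subring, as a commutative ring
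generated by the primary characters. Here $ab\ne0$.
\begin{align}
\chi(i,j,a)\,\chi(l,j,b)&=\chi(i,j,a)\,\rho_{lj} && (i<l<j),\label{r1}\\
\chi(i,j,a)\,\chi(i,l,b)&=\chi(i,j,a)\,\gamma_{il} && (i<l<j),\label{r2}\\
\chi(i,j,a)\,\chi(i,j,b)&=\chi(i,j,a+b)\,\rho_{ij}\notag\\
&=\chi(i,j,a+b)\,\gamma_{ij} && (a+b\ne0),\label{r3}\\
\chi(i,j,a)\,\chi(i,j,-a)&=\rho_{ij}\,\gamma_{ij}.\label{r4}
\end{align}
\end{proposition}

\begin{proof}
Let $u=1+x$. With $l,l'$ ranging strictly between $i$ and $j$, consider the
square matrix $N=(x_{ll'})$, the row $r=(x_{il})$ and the column $w=(x_{lj})$.
The functionals $a\e_{ij}+\sum_l c_l\e_{il}$ form the orbit $G(a\e_{ij})$ if
$a\ne0$. If $a=0$, they form the disjoint union of $\{0\}$ and the orbits
$G(b\e_{il})$ with $b\ne0$. So by \eqref{trace} and \eqref{entries} the sum
\[
\sum_{c:\ Nc+aw=0}\theta(ax_{ij}+rc)
\]
equals $\chi(i,j,a)(u)$ for $a\ne0$, and equals $\rho_{ij}(u)$ for $a=0$. Hence
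$\rho_{ij}(u)$ is $|\ker N|$ if $r$ is in the row space of $N$, and is $0$
otherwise. For $a\ne0$, shifting $c$ gives
\begin{equation}\label{value}
\chi(i,j,a)(u)=
\begin{cases}
\rho_{ij}(u)\,\theta\bigl(a(x_{ij}-rt)\bigr), & \text{if $w=Nt$ for some $t$;}\\
0, & \text{otherwise.}
\end{cases}
\end{equation}

Reflection in the antidiagonal reverses products in $J$. By \eqref{formula} and
$|G\lambda|=|\lambda G|$, it carries each $\chi(\lambda)$ to the character of
the reflected functional, so it interchanges the $\rho$'s and the $\gamma$'s.
Thus $\gamma_{ij}(u)$ is $|\ker N|$ if $w$ is in the column space of $N$, and
is $0$ otherwise. These values give \eqref{r3} and \eqref{r4}.

If $\chi(i,j,a)(u)\ne0$, then $w=Nt$ for some $t$. Rows $l,\dots,j-1$ of this
equation say that $x_{lj}=r't'$ and $w'=N't'$, where $r',w',N'$ are the data
for $(l,j)$ and $t'=(t_{l+1},\dots,t_{j-1})$. So
$\chi(l,j,b)(u)=\rho_{lj}(u)$ by \eqref{value}. This proves \eqref{r1}, and
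\eqref{r2} is its reflection.

Finally, if two factors of a monomial share a row or column, one of the
relations replaces it by monomials with a smaller total of the lengths $j-i$.
So the relations reduce every monomial to a sum of monomials indexed by
templates. These are linearly independent by Theorem \ref{factor}, Proposition
\ref{template} and Corollary \ref{basis}, so no further relation is needed.
\end{proof}

\subsection{Algebra groups and restriction}

Sections \ref{notation} and \ref{tensor} use only that $J$ is a
finite-dimensional nilpotent associative algebra over $\F_q$. So Theorem
\ref{main} holds for every algebra group $1+J$.

The same computation gives the restriction theorem \cite[Theorem 6.4]{DI}. Let
$J'\subset J$ be a subalgebra and let $H=1+J'$. For $\mu\in J^*$, let $S'(\mu)$
be the set of restrictions to $J'$ of the elements of $\mu G$. It is a union of
right $H$-orbits, and $S'(h\mu)=hS'(\mu)$ for $h\in H$. It is also a coset of
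the subspace $(\mu J)|_{J'}$, whose annihilator is $\{x\in J':x\mu=0\}$ by
\eqref{swap}. So Lemma \ref{key}, with $k=1$, holds for $H$ and $S'$ in place
of $G$ and $S$. The proof of Theorem \ref{main} then gives
\[
\chi(\lambda)|_H=\sum_\mu\sum_\nu\chi_H(\nu).
\]
Here $\mu$ represents the left $H$-orbits in $G\lambda$, $\nu$ represents the
right $H$-orbits in $S'(\mu)$, and $\chi_H(\nu)$ is the cluster character of
$H$ attached to $\nu$.

\end{document}
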